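\documentclass[english]{amsart}
\usepackage{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\diam}{diam}

\theoremstyle{plain}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem*{theorem*}{Main Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[Tug-of-war with a Robin boundary condition]{A short proof of regularity
and convergence for tug-of-war games with a Robin boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Han's theorem on existence, uniqueness, boundary
regularity and convergence for the dynamic programming principle of the
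shrinking tug-of-war game associated with
\[
\Delta_p^N u=0\ \text{ in }\Omega,\qquad
\langle\nn,Du\rangle+\gamma u=\gamma G\ \text{ on }\partial\Omega .
\]
One explicit comparison function treats the interior and the boundary together,
so neither martingales nor Krylov--Safonov theory are needed. The resulting
asymptotic H\"older estimate holds on all of $\Ob$, with every exponent less
than one, down to the step size of the game.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns a game-theoretic approximation of the Robin problem
\begin{equation}\label{pde}
\begin{cases}
\Delta_p^N u:=\Delta u+(p-2)\dfrac{\langle D^2u\,Du,Du\rangle}{|Du|^2}=0
 &\text{in }\Omega,\\[2mm]
\langle\nn,Du\rangle+\gamma u=\gamma G&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\Omega\subset\R^n$ is a bounded $C^{1,1}$-domain with outward unit normal
$\nn$, $2\le p<\infty$ and $\gamma>0$. Let $d$ be the signed distance to
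$\partial\Omega$, positive in $\Omega$, and let
$\Gamma_\eps=\{x\in\Ob:d(x)\le\eps\}$. For $x\in\Ob$ put
\[
r(x)=\min\Big\{\frac\eps2,d(x)\Big\},\qquad
s(x)=\frac{|B_1^{n-1}|}{n+1}\cdot
\frac{(\eps^2-d(x)^2)_+^{(n+1)/2}}{|\{h\in B_\eps:h_n<d(x)\}|},
\]
where $B_1^{n-1}$ is the unit ball of $\R^{n-1}$. With
$\alpha=\frac{4(p-2)}{4p+n-6}\in[0,1)$, define
\begin{align*}
Mu(x)&=\frac1{|B_\eps(x)\cap\Omega|}\int_{B_\eps(x)\cap\Omega}u(y)\,dy,\\
Su(x)&=\frac\alpha2\Big(\sup_{B_{r(x)}(x)}u+\inf_{B_{r(x)}(x)}u\Big)
+(1-\alpha)Mu(x),
\end{align*}
where $B_0(x)$ means $\{x\}$. We suppress the dependence of $r,s,M,S$ on
$\eps$. The dynamic programming principle (DPP) introduced by Han
\cite[(1.1)]{Han} is
\begin{equation}\label{dpp}
u_\eps=(1-a)Su_\eps+aG\quad\text{on }\Ob,\qquad a=(1-\alpha)\gamma s .
\end{equation}
The term $aG$ is zero outside $\Gamma_\eps$. In the game, $a(x)$ is the
probability of stopping at $x$, so we always assume that $a\le1$. This is
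automatic if $\eps\le1/\gamma$.

For $p=2$, equations of this kind are due to Lewicka and Peres \cite{LP1,LP2},
who proved asymptotic H\"older continuity up to the boundary, with any exponent
less than one, by martingale methods. Han \cite{Han} carried their approach
over to $p>2$, and later to a related game for $1<p<2$ \cite{Han2}. The boundary
estimate in \cite{Han} combines an exit time bound for an auxiliary game, a
coupling of two games involving four strategies, and a discrete Krylov--Safonov
theorem (see \cite{ABP}), which supplies an unspecified exponent
$\sigma\in(0,1)$. We prove the following statement without these tools.

\begin{theorem*}
Let $\Omega$ be a bounded $C^{1,1}$-domain and $G\in C(\Gamma_\eps)$.
\begin{itemize}
\item[(a)] The DPP \eqref{dpp} has exactly one bounded measurable solution
$u_\eps$, and it is continuous on $\Ob$.
\item[(b)] For every $\theta\in(0,1)$ there is
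$C=C(n,\alpha,\gamma,\theta,\Omega)$ such that
\[
|u_\eps(x)-u_\eps(y)|\le C\|G\|_{L^\infty(\Gamma_\eps)}
\big(|x-y|^\theta+\eps^\theta\big)\qquad\text{for all }x,y\in\Ob .
\]
\item[(c)] Let $G$ be a fixed continuous function on some strip
$\Gamma_{\eps_0}$. Then every sequence $\eps\to0$ has a subsequence along which
$u_\eps$ converges uniformly on $\Ob$ to a viscosity solution of \eqref{pde}.
\end{itemize}
\end{theorem*}

This contains the Main Theorem of \cite{Han}. Indeed, for any $\sigma\in(0,1)$,
part (b) with $\theta=\sigma/2$ gives
\[
|u_\eps(x_0)-u_\eps(y_0)|\le C\|G\|_{L^\infty(\Gamma_\eps)}\delta^{\sigma/2}
\qquad\text{if }|x_0-y_0|\le\delta\text{ and }\eps\le\delta,
\]
with no restriction on the distance of $x_0$ and $y_0$ from the boundary. The
extension to oblique directions in \cite[Section 6]{Han} is not considered here.

Part (a) holds because an iterate of the right-hand side of \eqref{dpp} is a
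contraction (Section \ref{sec:exist}), and (c) follows from (b) by a Taylor
expansion (Section \ref{sec:conv}). For (b), in Section \ref{sec:reg} we compare
$u_\eps(x)-u_\eps(y)$ with a multiple of
\begin{equation}\label{defF}
F(x,y)=t^\theta+\kappa\,t^{\theta-2}\big[(t-d(x))_+^2+(t-d(y))_+^2\big],
\qquad t=|x-y|,
\end{equation}
where $\kappa>0$ is small. The point is that the correction has the same
homogeneity as $t^\theta$. Its second derivatives are therefore negligible
against the concavity of $t^\theta$. Near the boundary, its normal derivative
produces a gain of order $\kappa t^{\theta-1}s$. The curvature of
$\partial\Omega$, the truncation of the ball in $M$ and the Robin term cost
$t^\theta s$, $\eps t^{\theta-2}s$ and $s$, respectively, so this one gain
absorbs all three when $\eps\ll t\ll1$. The shrinking of the radius $r$ needs no
separate treatment in this estimate.

Doubling the variables with a concave function is the method of Ishii and Lions
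\cite{IL}. Barles and Da Lio \cite{BDL} applied it to Neumann type problems for
elliptic equations, with test functions corrected by means of $d$. Its interior
version for DPPs is due to Luiro and Parviainen \cite{LuP}. From them we take the
use of opposite moves for the tug-of-war term, the use of the reflection coupling
of Lindvall and Rogers \cite{LR} for the noise, and the separate treatment of
distances of order $\eps$. For those distances we use a chain of balls in place
of their step function. Both this step and the contraction argument are of the
classical Doeblin type. The convergence proof follows the pattern of
\cite{BS,MPR}. We use no result of these papers without proof.

\section{Preliminaries}

\subsection{Notation}
We rely on the following standard properties of a bounded $C^{1,1}$-domain (see,
for example, \cite{DZ}). There is $\rho\in(0,1]$ such that every boundary point
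has interior and exterior tangent balls of radius $\rho$, and $d$ has a
Lipschitz gradient on $\{|d|<\rho\}$. On this set, $\nn(x):=-Dd(x)$ is the
outward unit normal at the boundary point nearest to $x$.

Let $\mu$ and $\mu_x$ be the uniform probability measures on $B_\eps$ and on
$B_\eps\cap(\Omega-x)$, respectively. Thus
\[
Mu(x)=\int u(x+h)\,d\mu_x(h),\qquad
\int h\otimes h\,d\mu=\frac{\eps^2}{n+2}I_n .
\]
For measures, $\|\cdot\|$ is the total variation norm.

\subsection{Averages over truncated balls}
Let $x\in\Ob$ with $d=d(x)<\eps$, and let $H=\{h\in B_\eps:h_n<d\}$. Integration
over horizontal slices gives
\begin{equation}\label{bary}
\frac1{|H|}\int_H h\,dh
=\frac{|B_1^{n-1}|}{|H|}\int_{-\eps}^{d}
\tau(\eps^2-\tau^2)^{\frac{n-1}2}d\tau\;\mathbf e_n=-s(x)\mathbf e_n .
\end{equation}
In particular $0\le s\le\eps$. By its definition, $s$ is continuous, it is
positive exactly where $d<\eps$, and $s\ge c(n)\eps$ where $d\le\eps/2$.

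The next estimates are due to Lewicka and Peres \cite[Section 2]{LP1}. We
include a short proof. The product $s\nn$ is read as zero where $s=0$.

\begin{lemma}\label{geom}
There is $C=C(n,\rho)$ such that, for $\eps\le\rho/2$ and $x\in\Ob$,
\[
\|\mu_x-\mu\|\le C\frac{s(x)}\eps,\qquad
\Big|\int h\,d\mu_x+s(x)\nn(x)\Big|\le C\eps s(x).
\]
\end{lemma}

\begin{proof}
If $d(x)\ge\eps$, then $\mu_x=\mu$. Otherwise take coordinates with $x=0$ and
$\nn(x)=\mathbf e_n$. Write $d=d(x)$, $s=s(x)$, $A=B_\eps\cap\Omega$ and
$\ell=(\eps^2-d^2)^{1/2}$, so that $\ell^{n+1}\le C\eps^ns$.

The cap $B_\eps\setminus H$ lies in a cylinder of radius $\ell$ and height
$\eps-d\le\ell^2/\eps$. Hence $|B_\eps\setminus H|\le C\eps^{n-1}s$. A point $h$
of the symmetric difference $A\triangle H$ lies in neither of the two open
tangent balls at $d\mathbf e_n$, so $w=h-d\mathbf e_n$ satisfies
\[
2\rho|w_n|\le|w|^2=|h|^2-d^2-2dw_n\le\ell^2+\rho|w_n| .
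\]
Thus $|w_n|\le\ell^2/\rho$ and $|w|^2\le2\ell^2$, which gives
$|A\triangle H|\le C\ell^{n+1}\le C\eps^ns$.

The uniform probability measures on a set $A'$ and on $H$ differ in norm by at
most $2|A'\triangle H|/|H|$. So the one on $H$ is within $Cs/\eps$ of $\mu$ and
within $Cs$ of $\mu_x$. Together with \eqref{bary}, this proves both claims.
\end{proof}

\section{Existence and uniqueness of the solution}\label{sec:exist}

In this section we prove part (a) of the Main Theorem.

\begin{theorem}\label{exist}
The DPP \eqref{dpp} has a unique bounded measurable solution $u_\eps$. It is
continuous, and $|u_\eps|\le\|G\|_{L^\infty(\Gamma_\eps)}$.
\end{theorem}

\begin{proof}
Set $Tu=(1-a)Su+aG$. The functions $a$, $aG$, $r$ and $Mu$ are continuous, and
for $u\in C(\Ob)$ the supremum and infimum in $Su(x)$ are the extrema of
$u(x+r(x)\nu)$ over $|\nu|\le1$. So $T$ maps the complete metric space
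$X=\{u\in C(\Ob):|u|\le\|G\|_{L^\infty(\Gamma_\eps)}\}$ into itself.

Let $u,v$ be two elements of $X$, or two bounded measurable solutions, with
$\Lambda=\sup|u-v|>0$. Put $f_j=1-|T^ju-T^jv|/\Lambda\le1$. Then $f_0\ge0$, and
whenever $f_j\ge0$ we have
\[
1-f_{j+1}\le(1-a)\big(\alpha+(1-\alpha)M(1-f_j)\big)
=(1-a)\big(1-(1-\alpha)Mf_j\big).
\]
Both factors lie in $[0,1]$, so $f_{j+1}\ge\max\{a,(1-\alpha)Mf_j\}$. By
induction,
\[
f_{j+1}\ge(1-\alpha)^jM^ja\qquad(j\ge0).
\]
The continuous function $M^ja\ge0$ is positive where $d<(j+1)\eps$. This is
clear for $j=0$, and it follows for $j\ge1$ by induction, since at such a point
$x$ the open set $B_\eps(x)\cap\Omega\cap\{d<j\eps\}$ is nonempty. Fixing
$j>\diam(\Omega)/\eps$, we get
\[
\sup|T^{j+1}u-T^{j+1}v|\le(1-c)\Lambda,\qquad
c=(1-\alpha)^j\min_{\Ob}M^ja>0 .
\]
This excludes two distinct solutions. It also shows that $T^{j+1}$ has a unique
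fixed point $u_\eps\in X$. As $Tu_\eps$ is also fixed by $T^{j+1}$, we have
$Tu_\eps=u_\eps$.
\end{proof}

\section{Regularity of the solution}\label{sec:reg}

The DPP can be written as
\begin{equation}\label{defect}
Su_\eps-u_\eps=(1-\alpha)\gamma s\,(Su_\eps-G).
\end{equation}
If $G\equiv0$, then $u_\eps\equiv0$. Otherwise, part (b) of the Main Theorem
follows by applying the next result to $u=u_\eps/\|G\|_{L^\infty(\Gamma_\eps)}$.

\begin{theorem}\label{reg}
Let $\theta\in(0,1)$, and let $u\in C(\Ob)$ satisfy
\begin{equation}\label{hyp}
|u|\le1,\qquad|Su-u|\le2\gamma s\qquad\text{on }\Ob .
\end{equation}
Set $\omega(t)=\max\{u(x)-u(y):x,y\in\Ob,\ |x-y|\le t\}$. Then
$\omega(t)\le C(t^\theta+\eps^\theta)$ for all $t\ge0$, where
$C=C(n,\alpha,\gamma,\theta,\Omega)$.
\end{theorem}

Throughout this section $u$ is as in the theorem. The constants $C$, and those
implicit in $O(\cdot)$, depend only on $n,\alpha,\gamma,\theta,\Omega$, and
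``$\kappa$ small'' means small in terms of these data.

We begin with the calculus of the function $F$ in \eqref{defF}. It is defined
for all $x\ne y$ in $\R^n$. With $F(x,x)=0$ and $\kappa\le1$, it is continuous
on $\Ob\times\Ob$ and satisfies $t^\theta\le F\le3t^\theta$ there.

\begin{lemma}\label{test}
Let $\kappa$ be small, and let $x,y\in\Ob$ and $t=|x-y|$ satisfy
$\kappa^{-2}\eps\le t\le\kappa^2$. Put $e=(x-y)/t$, $P=D_xF(x,y)$,
$Q=D_yF(x,y)$ and
\[
E(h,k)=F(x+h,y+k)-F(x,y),\qquad
q(z)=\frac\theta2\big(|z|^2-(2-\theta)\langle e,z\rangle^2\big).
\]
Then $|P|+|Q|\le Ct^{\theta-1}$, and for $|h|,|k|\le\eps$,
\begin{align}
E(h,k)&=\langle P,h\rangle+\langle Q,k\rangle
+t^{\theta-2}\big(q(h-k)+O(\kappa\eps^2)\big),\label{second}\\
E(h,k)&=\theta t^{\theta-1}\big(\langle e,h-k\rangle+O(\kappa\eps)\big).
\label{first}
\end{align}
Moreover,
\begin{equation}\label{normal}
\langle P,\nn(x)\rangle\ge\kappa t^{\theta-1}\ \text{ if }d(x)<\eps,\qquad
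\langle Q,\nn(y)\rangle\ge\kappa t^{\theta-1}\ \text{ if }d(y)<\eps .
\end{equation}
\end{lemma}

\begin{proof}
The function $g(t,\tau)=t^{\theta-2}(t-\tau)_+^2$ is locally $C^{1,1}$ on
$(0,\infty)\times\R$ and homogeneous of degree $\theta$. So on
$[t/2,2t]\times[-4t,4t]$ its gradient is $O(t^{\theta-1})$ and has Lipschitz
constant $O(t^{\theta-2})$.

Consider $g(|x'-y'|,d(x'))$ for
$(x',y')\in\overline B_\eps(x)\times\overline B_\eps(y)$. If $d(x)\ge3t$, it
vanishes identically. Otherwise its two arguments stay in the above rectangle
and, since $4t<\rho$, they have bounded gradients with Lipschitz constant
$O(1/t)$. In both cases the gradient of the composite function has Lipschitz
constant $O(t^{\theta-2})$, and the same holds with $d(y')$ in place of $d(x')$.
So the correction in \eqref{defF} differs from its linearization by
$O(\kappa t^{\theta-2}\eps^2)$. The Taylor expansion of $|x'-y'|^\theta$ has
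quadratic term $t^{\theta-2}q(h-k)$ and remainder $O(t^{\theta-3}\eps^3)$. Since
$\eps/t\le\kappa^2$, this proves \eqref{second}.

Differentiating \eqref{defF}, we find
\[
P=\lambda e+2\kappa t^{\theta-2}(t-d(x))_+\nn(x),\qquad
Q=-\lambda e+2\kappa t^{\theta-2}(t-d(y))_+\nn(y),
\]
where $\lambda=(\theta+O(\kappa))t^{\theta-1}\in[0,t^{\theta-1}]$. This gives
the bound on $|P|+|Q|$ and, with \eqref{second}, also \eqref{first}.

Finally, if $d(x)<\eps$, then
$0\le d(y)\le d(x)+t\langle e,\nn(x)\rangle+Ct^2$. Hence
$\langle e,\nn(x)\rangle\ge-\eps/t-Ct\ge-C\kappa^2$, and
\[
\langle P,\nn(x)\rangle\ge\big(2\kappa(1-\kappa^2)-C\kappa^2\big)t^{\theta-1}
\ge\kappa t^{\theta-1}.
\]
The estimate for $Q$ follows by exchanging $x$ and $y$.
\end{proof}

The main step reduces Theorem \ref{reg} to distances of order $\eps$.

\begin{lemma}\label{large}
There is an integer $N=N(n,\alpha,\gamma,\theta,\Omega)\ge1$ such that, for
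$\eps\le\rho/2$,
\[
\omega(t)\le\omega(N\eps)+6Nt^\theta\qquad\text{for all }t\ge0 .
\]
\end{lemma}

\begin{proof}
Let $N$ be large and $\kappa=N^{-1/2}$. Since $F\le3t^\theta$, it suffices to
show that the maximum of $u(x)-u(y)-2NF(x,y)$ over $\Ob\times\Ob$ is at most
$\omega(N\eps)$. Suppose that it is larger, and let it be attained at $(x,y)$.
Then $t=|x-y|>N\eps$ and $2Nt^\theta<2$. Thus $\kappa^{-2}\eps<t<\kappa^2$, and
Lemma \ref{test} applies. Put
\[
U(h)=\frac{u(x+h)-u(x)}{2N},\qquad V(k)=\frac{u(y+k)-u(y)}{2N},\qquad
\bar s=s(x)+s(y).
\]
By maximality,
\begin{equation}\label{touch}
U(h)-V(k)\le E(h,k)\qquad\text{whenever }x+h,\ y+k\in\Ob .
\end{equation}
With the extrema taken over $|h|\le r(x)$ and $|k|\le r(y)$, let
\[
I=\tfrac12(\max U+\min U-\max V-\min V),\qquad
J=\int U\,d\mu_x-\int V\,d\mu_y .
\]
Then \eqref{hyp} and $t<1$ give
\begin{equation}\label{lower}
\alpha I+(1-\alpha)J=\frac{(Su-u)(x)-(Su-u)(y)}{2N}
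\ge-\gamma\kappa^2t^{\theta-1}\bar s .
\end{equation}

\emph{The tug-of-war term.}
Let $(h,k)$ maximize $E$ over $\overline B_{r(x)}\times\overline B_{r(y)}$, and
put $z=h-k$. By \eqref{touch},
\[
\max U-\min V\le E(h,k),\qquad
\min U-\max V\le U(-h)-V(-k)\le E(-h,-k).
\]
When we add these, the linear terms in \eqref{second} cancel, so
$I\le t^{\theta-2}(q(z)+C\kappa\eps^2)$. Since $E(h,k)\ge E(r(x)e,-r(y)e)$,
formula \eqref{first} gives
\[
\langle e,z\rangle\ge r(x)+r(y)-C\kappa\eps\ge|z|-C\kappa\eps .
\]
Therefore
$q(z)\le\frac\theta2(|z|-\langle e,z\rangle)(|z|+\langle e,z\rangle)
\le C\kappa\eps^2$, and
\begin{equation}\label{estI}
I\le C\kappa t^{\theta-2}\eps^2 .
\end{equation}

\emph{The noise term.}
The reflection $Rh=h-2\langle e,h\rangle e$ preserves $\mu$. By Lemma
\ref{geom}, the image $R_\#\mu_y$ of $\mu_y$ thus satisfies
$\|\mu_x-R_\#\mu_y\|\le C\bar s/\eps$. So there is a probability measure $\pi$
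on pairs $(h,k)$, with marginals $\mu_x$ and $\mu_y$, such that
$\pi\{k\ne Rh\}\le C\bar s/\eps$: place $\min\{\mu_x,R_\#\mu_y\}$ on the graph
of $R$, and add the normalized product of what remains of the two marginals.
Since $q(h-k)=O(\eps^2)$ and $q(h-Rh)=-2\theta(1-\theta)\langle e,h\rangle^2$,
\[
\int q(h-k)\,d\pi\le\int q(h-Rh)\,d\mu+C\eps\bar s=-c_0\eps^2+C\eps\bar s,
\qquad c_0=\frac{2\theta(1-\theta)}{n+2}.
\]
Lemma \ref{geom} and \eqref{normal} also give
\[
\int\big(\langle P,h\rangle+\langle Q,k\rangle\big)\,d\pi
\le(-\kappa+C\eps)t^{\theta-1}\bar s .
\]
We integrate \eqref{touch} against $\pi$, using \eqref{second} and
$\eps\le\eps/t\le\kappa^2$, and obtain
\begin{equation}\label{estJ}
J\le(-\kappa+C\kappa^2)t^{\theta-1}\bar s+(-c_0+C\kappa)t^{\theta-2}\eps^2 .
\end{equation}

Inserting \eqref{estI} and \eqref{estJ} into \eqref{lower} yields
\[
\big((1-\alpha)\kappa-C\kappa^2\big)t^{\theta-1}\bar s
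+\big((1-\alpha)c_0-C\kappa\big)t^{\theta-2}\eps^2\le0 .
\]
As $C$ does not depend on $\kappa$, both coefficients are positive when $\kappa$
is small. This is a contradiction.
\end{proof}

At distances of order $\eps$, the noise alone reduces the oscillation.

\begin{lemma}\label{small}
For each integer $N\ge1$ there are $\eta=\eta(n,\alpha,N)\in(0,1)$ and
$\eps_1=\eps_1(N,\Omega)\in(0,\rho/2]$ such that, for $\eps\le\eps_1$,
\[
\omega(N\eps)\le(1-\eta)\,\omega\big((N+4)\eps\big)+(6N+4)\gamma\eps .
\]
\end{lemma}

\begin{proof}
Let $x,y\in\Ob$ with $|x-y|\le N\eps$. Divide the segment $[x,y]$ into $m=3N$
equal parts by points $z_0=x,\dots,z_m=y$. If the segment leaves $\Ob$, it lies
in $\{|d|\le N\eps\}$. Since $d\ge0$ at its ends and $Dd$ is Lipschitz there,
$d\ge-C(N\eps)^2\ge-\eps/9$ on it, provided $\eps_1$ is small. So in all cases
each $z_j$ is within $\eps/9$ of $\Ob$. By the interior ball condition, each
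point of $\Ob$ lies in the closure of a ball of radius $\eps/9$ contained in
$\Omega$. Hence there are balls
$\mathcal B_j\subset\Omega\cap B_{\eps/3}(z_j)$ of radius $\eps/9$. They satisfy
\[
\mathcal B_0\subset B_\eps(x),\qquad\mathcal B_m\subset B_\eps(y),\qquad
\mathcal B_{j+1}\subset B_\eps(z)\ \text{ for all }z\in\mathcal B_j .
\]

Let $W$ be the set of points of $\Ob$ at distance at most $2\eps$ from $[x,y]$.
Put $v=\max_Wu-u$ and $w=u-\min_Wu$, and let $v_j,w_j$ be their means over
$\mathcal B_j$. Both functions are nonnegative on $W$, and $S$ is odd and
commutes with adding constants. So at points of $\Ob$ within $\eps$ of $[x,y]$,
\eqref{hyp} gives
\[
v\ge Sv-2\gamma\eps\ge(1-\alpha)Mv-2\gamma\eps,
\]
and likewise for $w$. With $b=(1-\alpha)9^{-n}$, it follows that
\[
v(x)\ge bv_0-2\gamma\eps,\qquad v_j\ge bv_{j+1}-2\gamma\eps,\qquad
w(y)\ge bw_m-2\gamma\eps .
\]
Set $\eta=b^{m+1}$. Since $v_m+w_m=\osc_Wu$, we conclude that
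\[
\osc_Wu-\big(u(x)-u(y)\big)=v(x)+w(y)\ge\eta\osc_Wu-2(m+2)\gamma\eps .
\]
The lemma follows because $\diam W\le(N+4)\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{reg}]
Take $N$ from Lemma \ref{large}, and then $\eta,\eps_1$ from Lemma \ref{small}.
If $\eps>\eps_1$, the claim follows from $\omega\le2$. Otherwise the two lemmas
give
\[
\omega(N\eps)\le(1-\eta)\big(\omega(N\eps)+6N(N+4)^\theta\eps^\theta\big)
+(6N+4)\gamma\eps .
\]
Hence $\omega(N\eps)\le C\eps^\theta$, and Lemma \ref{large} yields
$\omega(t)\le C(t^\theta+\eps^\theta)$.
\end{proof}

\section{Convergence of the solution as
\texorpdfstring{$\eps\to0$}{epsilon tends to 0}}\label{sec:conv}

We use the notion of solution in \cite[Definition 5.1]{Han}, with the usual
convention at critical points of the test function.

\begin{definition}
A function $u\in C(\Ob)$ is a viscosity supersolution of \eqref{pde} if,
whenever $\phi\in C^2(\R^n)$ and $u-\phi$ has a strict minimum over $\Ob$, equal
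to zero, at $x_0$, we have
\[
\begin{cases}
\Delta_p^N\phi(x_0)\le0&\text{if }x_0\in\Omega,\\
\min\big\{\Delta_p^N\phi,\ \gamma G-\gamma\phi-\langle\nn,D\phi\rangle\big\}(x_0)
\le0&\text{if }x_0\in\partial\Omega .
\end{cases}
\]
If $D\phi(x_0)=0$, then $\Delta_p^N\phi(x_0)$ stands here for
$\Delta\phi(x_0)+(p-2)\lambda_{\min}(D^2\phi(x_0))$. We call $u$ a viscosity
solution if, in addition, $-u$ is a supersolution with datum $-G$.
\end{definition}

The following theorem is part (c) of the Main Theorem.

\begin{theorem}
Let $G\in C(\Gamma_{\eps_0})$. Every sequence $\eps\to0$ has a subsequence along
which $u_\eps$ converges uniformly on $\Ob$, and the limit is a viscosity
solution of \eqref{pde}.
\end{theorem}

\begin{proof}
The functions $u_\eps$ are uniformly bounded, so some subsequence $u_{\eps_i}$
converges on a countable dense subset of $\Ob$. For each $\delta>0$ this subset
contains a finite $\delta$-net, and so part (b) gives
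\[
\limsup_{i,j\to\infty}\ \sup_{\Ob}|u_{\eps_i}-u_{\eps_j}|
\le C\|G\|_{L^\infty(\Gamma_{\eps_0})}\delta^\theta .
\]
Thus $u_{\eps_i}$ converges uniformly to some $u\in C(\Ob)$. We drop the index
$i$. Since $-u_\eps$ solves \eqref{dpp} with datum $-G$, it suffices to show
that $u$ is a supersolution.

Suppose that the condition in the definition fails for $\phi$ and $x_0$. Then
$\Delta_p^N\phi(x_0)>0$ and, if $x_0\in\partial\Omega$,
\[
b_0:=\big(\gamma G-\gamma\phi-\langle\nn,D\phi\rangle\big)(x_0)>0 .
\]
Let $x_\eps$ minimize $u_\eps-\phi$ over $\Ob$, so that $x_\eps\to x_0$. Write
$r=r(x_\eps)$ and $s=s(x_\eps)$. If $x_0\in\Omega$, then $s=0$ for small $\eps$,
and all terms below that contain $s$ are absent. Implicit constants may now
depend on $\phi$.

The operator $S$ is monotone and commutes with adding constants, and
$Su_\eps(x_\eps)\to\phi(x_0)$. Hence \eqref{defect} gives
\begin{equation}\label{c1}
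(S\phi-\phi)(x_\eps)\le(Su_\eps-u_\eps)(x_\eps)
=(1-\alpha)\gamma s\big(\phi(x_0)-G(x_0)+o(1)\big).
\end{equation}
By Taylor's formula and Lemma \ref{geom},
\begin{equation}\label{c2}
(M\phi-\phi)(x_\eps)=-s\big(\langle\nn,D\phi\rangle(x_0)+o(1)\big)
+\frac{\eps^2}{2(n+2)}\big(\Delta\phi(x_0)+o(1)\big).
\end{equation}
Let $\nu_\eps$ minimize $\phi(x_\eps+\frac\eps2\nu)$ over $|\nu|\le1$. Then
\begin{equation}\label{c3}
\frac12\Big(\sup_{B_r(x_\eps)}\phi+\inf_{B_r(x_\eps)}\phi\Big)-\phi(x_\eps)
\ge\frac{\eps^2}8\big(\langle D^2\phi(x_0)\nu_\eps,\nu_\eps\rangle+o(1)\big)
-C\eps s .
\end{equation}
Indeed, if $r=\eps/2$, we bound the supremum from below by
$\phi(x_\eps-\frac\eps2\nu_\eps)$ and expand. If $r<\eps/2$, the left-hand side
and the first term on the right are $O(\eps^2)$, while $s\ge c(n)\eps$.

Since $\frac\alpha{8(1-\alpha)}=\frac{p-2}{2(n+2)}$, the relations
\eqref{c1}--\eqref{c3} combine to
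\begin{equation}\label{c4}
\frac{\eps^2}{2(n+2)}\big(A_\eps+o(1)\big)+s\big(b_0+o(1)\big)\le0,
\end{equation}
where
$A_\eps=\Delta\phi(x_0)+(p-2)\langle D^2\phi(x_0)\nu_\eps,\nu_\eps\rangle$.

If $D\phi(x_0)\ne0$, then $\nu_\eps\to-D\phi(x_0)/|D\phi(x_0)|$, and so
$A_\eps\to\Delta_p^N\phi(x_0)>0$. If $D\phi(x_0)=0$, then $|\nu_\eps|\le1$ gives
$A_\eps\ge\min\{\Delta_p^N\phi(x_0),\Delta\phi(x_0)\}$. This minimum is positive
because
\[
0<\Delta_p^N\phi(x_0)\le\Big(1+\frac{p-2}n\Big)\Delta\phi(x_0).
\]
In either case the left-hand side of \eqref{c4} is positive for small $\eps$, a
contradiction.
\end{proof}

\end{document}
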